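\documentclass[12pt]{amsart}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{{\mathrm N}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Zeros of cat map eigenfunctions]
{Universality of correlations between zeros of
eigenfunctions of quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

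\begin{abstract}
The zeros of eigenfunctions of a quantized chaotic map are conjectured to
have the local statistics of the zeros of random holomorphic sections. We
prove this for typical eigenfunctions of a fixed irreducible hyperbolic
automorphism of a torus of any dimension, for a set of levels $N$ of density
one. The Szeg\"o kernel of every single eigenspace has the universal scaling
limit, and all members of almost every eigenbasis converge locally to the
Gaussian entire function. On the two-torus we prove the same convergence for
almost all members of an explicit family of eigenfunctions, in which no
coefficient is random.
\end{abstract}

\maketitle

\section*{Introduction}

At the length scale $N^{-1/2}$, the zeros of a Gaussian random section of
$L^N$ have correlations that depend neither on the positive line bundle $L$
nor on the manifold \cite{BSZ1,BSZ2}. Random sections entered the subject as a
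model for the eigenfunctions of a quantized chaotic map \cite{LV,BBL,SZ}. The
conjecture behind the model is that the zeros of these eigenfunctions have the
same local statistics \cite{LS,H,NV}. It is the phase space form of Berry's
random wave conjecture \cite{Be}. In this paper we prove it for typical
eigenfunctions of a fixed Anosov automorphism of the torus, for almost all
$N$.

Let $M=\C^m/\Lambda$, $\Lambda=\Z[i]^m$, and let $L$ be the standard principal
polarization. Fix a hyperbolic matrix $A\in{\rm Sp}(2m,\Z)$ whose
characteristic polynomial is irreducible; for $m=1$ irreducibility is
automatic. Let $U_N$ be the quantum cat map, acting on $\hcal_N=H^0(M,L^N)$.
Magnifying a section $s$ about a point $z$ by the factor $\sqrt{\pi N}$ gives
an entire function $F_{s,z}$ on $\C^m$ (see \S\ref{theta}). We let $\mu_s$ be
the law of $e^{i\theta}F_{s,z}$ when $z$ and $\theta$ are uniformly
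distributed, and we let $\mu_\infty$ be the law of the Gaussian entire
function, whose covariance is $e^{u\cdot\bar v}$. As in \cite{ABL}, the
conjecture can be phrased as convergence of these laws. We call a sequence of
unit sections $s_N$ {\it asymptotically Gaussian} if
$\mu_{s_N}\to\mu_\infty$ weakly. In that case the zero set of $s_N$, seen from
a typical point, converges in distribution to the universal one. We write
$\vec K_n^\infty$ for the universal $n$-point correlation current of
\cite{BSZ1}.

Our main result is the following.

\bigskip
\noindent{\sc Main Theorem.} {\it There is a set of integers of natural
density one along which the following statements hold.

{\rm (i)} For every eigenspace $E$ of $U_N$ there is a set $M_E\subset M$ such
that the $n$-point zero correlation current of a Gaussian random element of
$E$, scaled about $z\in M_E$, converges to $\vec K_n^\infty$, uniformly in $E$
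and $z$. For every $B$, the measure of $M\setminus M_E$ is
$O((\log N)^{-B})$, and so is the error, with all its derivatives, on compact
sets of $n$-tuples of distinct points.

{\rm (ii)} Choose an orthonormal eigenbasis of each $U_N$ according to Haar
measure in each eigenspace. Almost surely, every sequence of basis elements is
asymptotically Gaussian. More generally, every sequence of $k$-tuples of
distinct basis elements converges jointly to $k$ independent Gaussian entire
functions.}

\bigskip
In particular the simultaneous zeros of $k\le m$ eigenfunctions have the
universal local law of \cite{BSZ2}. For $m=1$ the limit is the point process
with Hannay's pair correlation \cite{H}.

The choice of basis in (ii) is still random. Our second result removes this
randomness when $m=1$. The {\it Lagrangian states} are the $N^2$ states
attached to the closed lines of integer slope (see \S\ref{prelim}). Projecting
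them onto eigenspaces is a classical way of writing down eigenfunctions; see
\cite{Ec,Kea} for constructions of this kind. The {\it Hecke operators}
\cite{KR1} form an abelian group commuting with $U_N$ (see \S\ref{hecke}).

\bigskip
\noindent{\sc Second Theorem.} {\it Let $m=1$ and
$J=\lfloor\log\log N\rfloor!$. Let $\Pi$ run over the projections onto the
joint eigenspaces of $U_N$ and the $J$-th powers of the Hecke operators, and
let $e$ run over the Lagrangian states. Give the eigenfunction $\Pi e$ the
weight $N^{-2}\|\Pi e\|^2$; these weights add up to one. For $N$ in a set of
density one, we can discard pairs $(\Pi,e)$ of total weight $o(1)$ so that
every sequence of the remaining eigenfunctions $\Pi e/\|\Pi e\|$ is
asymptotically Gaussian.

Under the Generalized Riemann Hypothesis, the same holds with $\Pi$ running
over the spectral projections of $U_N$ itself.}

\bigskip
Earlier results on cat map eigenfunctions mostly concern larger scales.
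Kurlberg and Rudnick proved equidistribution of all eigenfunctions for almost
all $N$ \cite{KR2}, and equidistribution at small scales is studied in
\cite{Han}. The values of Hecke eigenfunctions in the position representation
follow the semicircle law at split primes \cite{KR3,Ka}. The closest work
concerns random eigenbases. Those of cat maps were studied by Nonnenmacher and
Schwartz (see \cite{N2}), and Shou proved Gaussian value statistics for those
of the Walsh baker's map \cite{Sh}. Random waves have also been obtained as
limits of propagated Lagrangian states \cite{IR}, which are not eigenfunctions.
We know of no earlier proof of the universal zero statistics for
eigenfunctions of a fixed Anosov map at a set of levels of positive density.

The theorems cannot extend to all eigenfunctions at all levels, because of the
crystalline states of \cite{N1} and the scarred states of \cite{FND}. We do not
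prove the conjecture for individual Hecke eigenfunctions, nor for individual
eigenfunctions at prime $N$. These cases remain open.

Here is the idea of the proof. For a typical $N$, every eigenspace has
dimension larger than any power of $\log N$, although under GRH this dimension
is only $N^{o(1)}$ when $m=1$. We show that $(\log N)^C$ Hecke eigenfunctions
already reproduce the Szeg\"o kernel of the whole space at the scale
$N^{-1/2}$. The reason is that a typical Hecke orbit contains few lattice
points of length $\sqrt N$, by the divisor bound. For the Second Theorem,
exponential sums at one large prime factor of $N$ take the place of independent
coefficients, while the small prime factors spread the eigenfunction over many
of these sums.

\section{Notation}

\subsection{Theta functions}\label{theta}

Put $\sigma(a,b)=\Im(a\cdot\bar b)$. On entire functions on $\C^m$ define
$$(W_af)(z)=e^{\pi N(z\cdot\bar a-|a|^2/2)}f(z-a)\,,\qquad
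W_aW_b=e^{-i\pi N\sigma(a,b)}W_{a+b}\,.$$
The space $\hcal_N$ consists of the entire functions fixed by $W_a$ for the
$2m$ standard generators $a$ of $\Lambda$. It has dimension $N^m$ and norm
$\|s\|^2=\int_M|s|^2e^{-\pi N|z|^2}dz$, where $dz$ is Lebesgue measure. We set
$$F_{s,z}(u)=(W_{-z}s)\big(u/\sqrt{\pi N}\big)\,.$$
The zeros of $F_{s,z}$ are the zeros of $s$ in coordinates centered at $z$,
scaled as in \cite{BSZ1}. Moving $z$ by a lattice vector multiplies $F_{s,z}$
by a unimodular constant independent of $s$. We have
\begin{equation}\label{orth}
\int_MF_{s,z}(u)\overline{F_{s',z}(v)}\,dz=\langle s,s'\rangle\,
e^{u\cdot\bar v}\,.\end{equation}
Indeed, for $u=v$ this is the translation invariance of $dz$, and both sides
are holomorphic in $(u,\bar v)$.

Entire functions carry the topology of locally uniform convergence. By
(\ref{orth}) and Montel's theorem, the laws $\mu_s$ with $\|s\|=1$ are tight.
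Hence it suffices to test their convergence on a countable family of functions
\begin{equation}\label{Phi}
\Phi(F)=\exp\Big(i\Re\sum_ja_jF(u_j)\Big)\,.\end{equation}
For these, $\int\Phi\,d\mu_\infty=e^{-V/4}$ with
$V=\sum a_j\bar a_ke^{u_j\cdot\bar u_k}$. By (\ref{orth}) again, the map
$s\mapsto\int\Phi\,d\mu_s$ is Lipschitz on $\hcal_N$, with a constant depending
only on $\Phi$.

\subsection{Cat maps}

For $n\in\Lambda$, the operator $T(n)=W_{n/N}$ is unitary on $\hcal_N$ and
depends, up to sign, only on $n$ mod $N$. For $n\in\Lambda/N\Lambda$, the
operators $N^{-m/2}T(n)$ form an orthonormal basis for the Hilbert--Schmidt
norm. The quantum cat map \cite{HB} is a unitary operator $U_N$ with
$$U_NT(n)U_N^{-1}=\pm T(An)\qquad(n\in\Lambda)\,.$$
We allow the signs in order to avoid a parity condition on $A$. Any such $U_N$
may be used.

\subsection{Hecke eigenspaces}\label{hecke}

We recall the construction of \cite{KR1,Ke}. Let $\al$ be an eigenvalue of $A$
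and let $\K=\Q(\al)$. Let $x\mapsto\check x$ be the involution with
$\check\al=\al^{-1}$, and let $\K_0$ be its fixed field. We identify $\Lambda$
with a subgroup of finite index in $\ocal_\K$ on which $A$ acts as $\al$. Then
$\sigma(x,y)=\Tr_{\K/\Q}(\delta x\check y)$ for some $\delta$ with
$\check\delta=-\delta$. Call a prime {\it good} if it is at least 7, is
unramified in $\K$, and is prime to $\delta$ and to $[\ocal_\K:\Lambda]$.

Write $N=N_0N_*$, where $N_*$ is the product of the good primes that divide $N$
exactly once. For a prime $\qq$ of $\K_0$ dividing $N_*$, put
$$V_\qq=\ocal_\K/\qq\ocal_\K\,,\qquad C_\qq=\{x\in V_\qq:x\check x=1\}\,.$$
The group $C_\qq$ is cyclic, of order $\Nm\qq-1$ if $\qq$ splits in $\K$ and
$\Nm\qq+1$ if not. It acts freely on $V_\qq\setminus\{0\}$. The Chinese
remainder theorem and Schur's lemma give
$$\hcal_N=\hcal_0\otimes\bigotimes_{\qq|N_*}\hcal_\qq\,,\quad
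T(n)=T_0(n)\otimes\bigotimes T_\qq(n)\,,\quad
U_N=U_0\otimes\bigotimes\rho_\qq(\al)\,.$$
Here $T_\qq$ is the Schr\"odinger representation attached to $V_\qq$, of
dimension $\Nm\qq$. The Weil representation $\rho_\qq$ satisfies
$\rho_\qq(x)T_\qq(n)\rho_\qq(x)^{-1}=T_\qq(xn)$. (No signs occur here, since
$T_\qq(n)$ has odd order.) By Hecke operators we mean the $\rho_\qq(x)$,
$x\in C_\qq$, and their products.

We use the character formula \cite{Ge,GH,Ke}. One has $\Tr T_\qq(n)=0$ for
$n\neq0$ in $V_\qq$, and
\begin{equation}\label{char}
\Tr\big(\rho_\qq(x)T_\qq(n)\big)=\pm\chi_2(x)\,
\psi\Big(\delta n\check n\,\frac{1+x}{1-x}\Big)\qquad(x\in C_\qq,\ x\ne1)\,.
\end{equation}
Here $\psi$ is a nontrivial additive character of $\ocal_{\K_0}/\qq$, $\chi_2$
is the quadratic character of $C_\qq$, and the sign is $+$ exactly when $\qq$
splits. For $\chi\in\wh C_\qq$ let
$\Pi_\chi=|C_\qq|^{-1}\sum_x\bar\chi(x)\rho_\qq(x)$. By (\ref{char}), this
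projection has rank one if $\chi\ne\chi_2$. For $\chi=\chi_2$ its rank is two
in the split case and zero otherwise. Weil's bound applied to (\ref{char})
gives
\begin{equation}\label{weil}
|\Tr\Pi_\chi T_\qq(n)|\le4\,(\Nm\qq)^{-1/2}\qquad\mbox{if }
\qq\nmid n\check n\,.\end{equation}

A {\it Hecke eigenspace} is the tensor product of an eigenspace of $U_0$ with
the ranges of projections $\Pi_{\chi_\qq}$, $\qq|N_*$. A {\it Hecke subspace}
is a sum of Hecke eigenspaces. Every eigenspace of $U_N$ is a Hecke subspace.

\section{Scaling}

To a positive operator $D=\sum w_js_js_j^*$ on $\hcal_N$ we attach the scaled
kernel
$$K_D(z;u,v)=\sum w_jF_{s_j,z}(u)\overline{F_{s_j,z}(v)}$$
and the quantity
$$\Delta(D)=\sum_{n\in\Lambda\setminus\{0\}}e^{-|n|^2/N}\,|\Tr DT(n)|^2\,.$$
For a subspace $E$ we let $D_E$ be the projection onto $E$ divided by $\dim E$.
Thus $K_{D_E}$ is the normalized Szeg\"o kernel of $E$, scaled about $z$.

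\begin{lem}\label{fourier} For all $u,v\in\C^m$,
$$\int_M\big|K_D(z;u,v)-e^{u\cdot\bar v}\Tr D\big|^2dz\le
e^{5|u|^2+5|v|^2}\Delta(D)\,.$$\end{lem}

\begin{proof} Put $\zeta=\sqrt{\pi/N}\,n$. The commutation relation gives
$$F_{T(n)s,z}(u+\zeta)=e^{2\pi i\sigma(z,n)}\,
e^{u\cdot\bar\zeta+|\zeta|^2/2}\,F_{s,z}(u)\,.$$
Inserting this in (\ref{orth}), we find the Fourier coefficients
$$\int_Me^{2\pi i\sigma(z,n)}K_D(z;u,v)\,dz=
e^{u\cdot\bar v+\zeta\cdot\bar v-u\cdot\bar\zeta-|\zeta|^2/2}\,\Tr DT(n)\,.$$
The squared modulus of the exponential factor is at most
$e^{5|u|^2+5|v|^2-|\zeta|^2/2}$. Now apply Parseval's identity.\end{proof}

\subsection{Scaling limit of the Szeg\"o kernel of a Hecke subspace}

The following estimate holds at every level $N\ge3$. We write $\lcal=\log N$
and let $r$ be the number of primes $\qq|N_*$.

\begin{theo}\label{szego} For every Hecke subspace $E$ of dimension $d$,
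$$\Delta(D_E)\ll_A144^r\,N_0^{2m}\,\lcal^{4m+1}\,d^{-1/4}\,.$$\end{theo}

\begin{proof} Let $g(n)=|\Tr D_ET(n)|$, a function on $\Lambda/N\Lambda$. Let
$b(n)$ and $c(n)$ be the products of the norms of the $\qq|N_*$ that divide
$n\check n$ and $n$, respectively. Then
\begin{equation}\label{two}
\sum_{n\bmod N}g(n)^2=\frac{N^m}d\,,\qquad
g(n)^2\le\frac{16^r\,b(n)}{N_*^m}\,.\end{equation}
The first relation is Parseval's identity. The second follows from
(\ref{weil}), since $D_E$ is a convex combination of the corresponding
operators for Hecke eigenspaces. Moreover $g$ is constant on the orbits of
$\prod C_\qq$ in $\Lambda/N\Lambda$, and the orbit of $n$ has at least
$2^{-r}N_*^m/c(n)$ elements.

The terms of $\Delta$ with $|n|>\sqrt N\lcal$ contribute $O(N^{-m})$. Let
$\mathcal B$ be the set of the other nonzero $n$. All conjugates of an element
of $\mathcal B$ are $O(\sqrt N\lcal)$, so its norm is at most some
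$Y\ll(N\lcal^2)^m$. By the unit theorem, an ideal has $O(\lcal^{2m})$
generators in $\mathcal B$. Let $\tau$ count ideal divisors in $\ocal_\K$. Put
$R=d^{1/4}$, and call $n\in\mathcal B$ {\it regular} if $\tau(n)\le R$ and
$c(n)\le R$.

We count the regular points in one orbit. The class of $a=n\check n$ mod $N_*$
is constant on the orbit. The conjugates of $a\in\ocal_{\K_0}$ are
$O(N\lcal^2)$, so there are $O((N_0\lcal^2)^m)$ possible values of $a$. If $a$
comes from a regular point then $\tau(a)\le R^2$, and so $a$ comes from
$O(\lcal^{2m}R^2)$ points of $\mathcal B$. The orbit therefore contains
$O(N_0^m\lcal^{4m}R^2)$ regular points. If it contains one, its size is at
least $2^{-r}N_*^m/R$. By the first relation in (\ref{two}),
$$\sum_{n\ {\rm regular}}g(n)^2\ll
N_0^m\lcal^{4m}R^2\cdot\frac{2^rR}{N_*^m}\cdot\frac{N^m}d
=2^rN_0^{2m}\lcal^{4m}d^{-1/4}\,.$$

For the other points of $\mathcal B$ we have $\tau(n)c(n)\ge R$. Note that
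$b(n)c(n)$ is the norm of the ideal $(n,N_*)$ of $\ocal_\K$. By the second
relation in (\ref{two}), these points contribute at most
$$\frac{16^r}{RN_*^m}\sum_{n\in\mathcal B}\tau(n)\,\Nm(n,N_*)\ll
\frac{16^r\lcal^{2m}}{RN_*^m}\sum_{\mathfrak d|N_*}\Nm\mathfrak d\;
\tau(\mathfrak d)\sum_{\Nm\mathfrak a\le Y/\Nm\mathfrak d}\tau(\mathfrak a)\,.$$
The inner sum is $O(\lcal Y/\Nm\mathfrak d)$, and
$\sum_{\mathfrak d|N_*}\tau(\mathfrak d)\le9^r$. This gives
$O(144^rN_0^m\lcal^{4m+1}d^{-1/4})$.\end{proof}

\begin{rem} For prime $N$, Theorem \ref{szego} gives the universal scaling limit
for any spectral window containing at least $(\log N)^{21m}$ eigenvalues,
counted with multiplicity.\end{rem}

\subsection{Multiplicities}

The next lemma adapts a standard argument for the Carmichael function
\cite{EPS}. We use Tur\'an's theorem: if a set of primes has density $c>0$,
then almost all $N$ are exactly divisible by $(c+o(1))\log\log N$ of its
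members.

\begin{lem}\label{mult} For every $B$, and for almost all $N$, every eigenspace
of $U_N$ has dimension at least $(\log N)^B$.\end{lem}

\begin{proof} Let $h$ be the degree of the Galois closure of $\K$. For a prime
$\ell$, consider the good primes $q\equiv1$ mod $\ell$ that split completely in
$\K$. They have density at least $1/(h(\ell-1))$. Hence almost all $N$ are
exactly divisible by $r_\ell\ge1+(\log\log N)/(h\ell)$ of them. Choose one
prime $\qq$ above each. The characters $\eta=(\eta_\qq)$ supported on these
primes, with $\eta^\ell=1$ and $\prod\eta_\qq(\al)=1$, form a group of order at
least $\ell^{r_\ell-1}$.

Twisting by $\eta$ does not change the eigenvalue of $U_N$. It takes nonzero
Hecke eigenspaces to nonzero ones, because all characters occur at a split
prime. The groups for different $\ell$ have coprime orders. So for any fixed
$y$, every eigenspace has dimension at least
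$$\prod_{\ell\le y}\ell^{r_\ell-1}\ge(\log N)^{\frac1h\sum_{\ell\le y}
(\log\ell)/\ell}\,.$$
The exponent tends to infinity with $y$.\end{proof}

\section{Universality}

We now prove the Main Theorem. Almost all $N$ satisfy $N_0\le\log N$ and have
at most $2\log\log N$ prime factors. For these $N$, Theorem \ref{szego} gives
$\Delta(D_E)\ll(\log N)^{17m}d^{-1/4}$. By Lemma \ref{mult} and a diagonal
argument, there are a set of density one and numbers $\ep_N>0$, decaying along
it faster than every power of $\log N$, such that
\begin{equation}\label{good}
\dim E\ge1/\ep_N\,,\qquad\Delta(D_E)\le\ep_N^4
\end{equation}
for every eigenspace $E$ of $U_N$.

We begin with (i). Let $M_E$ be the set of $z$ for which
$$\iint\big|K_{D_E}(z;u,v)-e^{u\cdot\bar v}\big|^2e^{-6|u|^2-6|v|^2}\,du\,dv
\le\ep_N^2\,.$$
By Lemma \ref{fourier}, its complement has measure $O(\ep_N^2)$. For $z\in M_E$,
Cauchy's estimates give
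\begin{equation}\label{near}
K_{D_E}(z;u,v)=e^{u\cdot\bar v}+O(\ep_N)\end{equation}
with all derivatives, on compact sets.

We now follow \cite{BSZ1}. If $s$ is a Gaussian element of $E$ with covariance
$D_E$, then $F_{s,z}$ has covariance kernel $K_{D_E}(z;\cdot,\cdot)$. By the
Poincar\'e--Lelong formula, its $n$-point correlation current is
$$\Big(\frac i\pi\Big)^n\partial_{u^1}\bar\partial_{u^1}\cdots
\partial_{u^n}\bar\partial_{u^n}\ \E\prod_{j=1}^n\log|F_{s,z}(u^j)|\,.$$
The expectation is a fixed function of the matrix
$\big(K_{D_E}(z;u^j,u^k)\big)$. This function is continuous on positive
semidefinite matrices with positive diagonal, since the logarithms have locally
bounded moments. It is smooth on positive definite matrices, being an integral
against a Gaussian density. The matrix $(e^{u^j\cdot\bar u^k})$ is positive
definite when the points are distinct, and it yields $\vec K_n^\infty$. So (i)
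follows from (\ref{near}).

To prove (ii), fix $k$, a number $\ep>0$, and a product $\Phi$ of $k$ functions
of the form (\ref{Phi}). For sections $s_1,\dots,s_k$ put
$$I(s_1,\dots,s_k)=\int_M\int_0^{2\pi}
\Phi(e^{i\theta}F_{s_1,z},\dots,e^{i\theta}F_{s_k,z})\,
\frac{d\theta}{2\pi}\,dz\,.$$
Let $E_1,\dots,E_k$ be eigenspaces, not necessarily distinct, and let the $s_j$
be independent Gaussian sections with covariances $D_{E_j}$. By (\ref{near}),
$\E I$ tends to $\int\Phi\,d\mu_\infty^{\otimes k}$. By (\ref{good}) and
\S\ref{theta}, $I$ is a Lipschitz function of the underlying standard Gaussian
variables, with constant $O(\sqrt{\ep_N})$. Gaussian concentration therefore
gives $|I-\E I|\le\ep$, except with probability $O(e^{-c/\ep_N})$, where
$c=c(\Phi,\ep)>0$.

Applying the Gram--Schmidt process to the $s_j$ produces $k$ distinct members
of a Haar eigenbasis. It moves each $s_j$ by at most $\ep$, again except with
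probability $O(e^{-c/\ep_N})$, and so changes $I$ by $O(\ep)$. There are at
most $N^{mk}$ tuples of basis elements, and $\sum_NN^{mk}e^{-c/\ep_N}$
converges over our set of $N$. The Borel--Cantelli lemma, applied to countably
many $(k,\Phi,\ep)$, proves (ii). \qed

\begin{rem} For $k\le m$, the zeros of $k$ independent Gaussian entire functions
meet transversally almost surely. The current of integration over the common
zeros is therefore an almost everywhere continuous function of the $k$-tuple.
This gives the convergence of zero sets stated in the introduction.

For a single asymptotically Gaussian sequence, the correlation currents
averaged over $z$ also converge to $\vec K_n^\infty$, once a set of base points
of measure $o(1)$ is removed. To see this, let $X_j(F)$ be the integral over
the zeros of $F$ of a continuous cutoff equal to 1 on the ball of radius $j$.
It has moments of all orders under $\mu_\infty$. Choose a continuity point
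$t_j$ of its law with $\int_{X_j>t_j}(1+X_j)^j\,d\mu_\infty<1/j$. On the set
$\{X_j\le t_j\}$, products of linear statistics supported in that ball are
bounded, so their averages converge. Now let $j\to\infty$ sufficiently slowly.
\end{rem}

\section{Explicit eigenfunctions}

In this section $m=1$, so the $\qq$ are rational primes. We prove the Second
Theorem, treating the spectral projections of $U_N$ as the case $J=0$.

\subsection{Preliminaries}\label{prelim}

For $0\le a<N$, the operator $T(1+ia)$ has simple spectrum. The Lagrangian
states are the unit eigenvectors of these $N$ operators, taken up to phase. They
form $N$ orthonormal bases. A uniformly chosen Lagrangian state is a tensor
product of independent factors, and its factor $e_p\in\hcal_p$ is uniform among
the eigenvectors of the operators $T_p(1+ia)$.

Norms of operators below are Hilbert--Schmidt norms, and $\Tr_I$ is the partial
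trace over the factors $p\in I$.

\begin{lem}\label{moments} {\rm (a)} If $B$ acts on
$\bigotimes_{p\in\pcal}\hcal_p$ and $e=\bigotimes_{p\in\pcal}e_p$, then
$$\E|\langle Be,e\rangle|^2\le\Big(\prod_{p\in\pcal}p^{-2}\Big)
\sum_{I\subset\pcal}\|\Tr_IB\|^2\,.$$
In particular $\E(p\|\Pi_\chi e_p\|^2)^2\le6$ for each $\chi\in\wh C_p$.

{\rm (b)} Let $p\nmid n$ and let $\chi$ be uniform in $\wh C_p$. For all numbers
$a_\eta$ and all characters $\eta,\eta'$,
$$\E\Big|\sum_\eta a_\eta\Tr\Pi_{\chi\eta}T_p(n)\Big|^2\le\frac2p\sum_\eta
|a_\eta|^2\,,\qquad\E\|\Pi_{\chi\eta'}T_p(n)\Pi_{\chi\eta}\|^2\le\frac2p\,.$$
\end{lem}

\begin{proof} The eigenbases belonging to the $p+1$ lines of $V_p$ are mutually
unbiased. Hence the sum of $(ee^*)^{\otimes2}$ over their $p(p+1)$ members is
the identity plus the flip \cite{KlR}. As $e_p$ is uniform on $p^2$ of these
vectors, (a) follows.

By (\ref{char}), $|\Tr\rho_p(x)T_p(n)|\le1$ for all $x\in C_p$. The first bound
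in (b) is then Parseval's identity on $C_p$. For the second, orthogonality
reduces the mean to
$|C_p|^{-2}\sum_x\eta\bar\eta'(x)\Tr\big(T_p(xn)T_p(n)^*\big)$. Only $x=1$
contributes, and it gives $p/|C_p|^2$.\end{proof}

Write ${\rm e}_q(x)=e^{2\pi ix/q}$. The arithmetic input is the following
result.

\begin{theo}[Katz \cite{Ka}]\label{katz} Let $q\ge7$ be prime and
$a\in\F_q^*$. For each nontrivial character $\chi$ of $\F_q^*$ there is a
unimodular constant $\epsilon_{\chi,a}$ such that
$$\sum_y\chi(y)\,{\rm e}_q(ay^2+by)=\sqrt q\,\epsilon_{\chi,a}\,
{\rm e}_q(-b^2/8a)\,t_{\chi,a}(b)\,,\qquad t_{\chi,a}(b)\in[-2,2]\,.$$
For distinct $\chi$ and uniform $b\in\F_q$, each joint moment of total degree
$k$ of the $t_{\chi,a}(b)$ is within $O_k(q^{-1/2})$ of the corresponding
moment of independent semicircular variables of variance one.\end{theo}

(The $t_{\chi,a}$ are traces on lisse sheaves of rank two on the affine line,
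with slope 2 at infinity. Katz shows that their joint monodromy group is a
product of copies of ${\rm SL}_2$, and the error term is Deligne's bound.)

Let $q$ be a split prime. In the model of $\hcal_q$ given by the eigenlines of
$A$, the unit vectors $\phi_\chi$ spanning the ranges of the $\Pi_\chi$,
$\chi\ne\chi_2$, are the normalized nontrivial characters of $\F_q^*$. Up to an
error $O(1/q)$ in total variation, $e_q$ is the function
$q^{-1/2}{\rm e}_q(ay^2+by)$ with $a\ne0$ and $b$ uniform. We give $e_q$ this
law in the next lemma and put
$c_\chi={\rm e}_q(b^2/8a)\sqrt q\,\langle e_q,\phi_\chi\rangle$.

\begin{lem}\label{clt} Let $S\subset\wh C_q\setminus\{\chi_2\}$ with
$|S|=q^{o(1)}$. Uniformly for $W\in\C^S$ with $\sum|W_\chi|^2$ bounded,
$$\E\exp\Big(i\Re\sum c_\chi W_\chi\Big)=e^{-\frac14\sum|W_\chi|^2}
+O\Big(\big(\sum|W_\chi|^4\big)^{1/2}\Big)+o(1)\,.$$\end{lem}

\begin{proof} Write $(a,b)=(a_0x^2,b_0x)$, where $a_0$ is 1 or a fixed
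nonresidue, and $x\in\F_q^*$ and $b_0\in\F_q$ are uniform. Relabel $S$ by the
characters $\overline{\phi_\chi}$ of $\F_q^*$. Then
$$c_\chi=\sqrt{q/(q-1)}\;\bar\chi(x)\,\epsilon_{\chi,a_0}\,
t_{\chi,a_0}(b_0)\,.$$
Given $a_0$ and $x$, our sum has the form $\sum y_\chi t_{\chi,a_0}(b_0)$ with
real $y_\chi$. By Theorem \ref{katz}, its $k$-th moment is within
$O_k(|S|^{k/2}q^{-1/2})=o(1)$ of the moment for independent semicircular
variables. The independent sum is uniformly subgaussian, so the characteristic
functions also differ by $o(1)$. For the independent sum, the characteristic
function is $e^{-\sum y_\chi^2/2}+O(\sum y_\chi^4)$. Finally,
$$\frac{q-1}q\sum y_\chi^2=\frac12\sum|W_\chi|^2+\frac12\Re\sum
\bar\chi(x)^2\epsilon_{\chi,a_0}^2W_\chi^2\,,$$
and the last sum has mean square at most $2\sum|W_\chi|^4$ over $x$.
\end{proof}

\subsection{The levels}

For a prime $\ell$, let $\pcal_\ell$ be the set of good split primes
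$p\equiv1$ mod $\ell$ for which $\al$ is not an $\ell$-th power in $C_p$. If
$\ell$ is large, the unit $\al$ is not an $\ell$-th power in $\K$, and hence not
in $\K(e^{2\pi i/\ell})$. Then $\pcal_\ell$ has positive density, by
Chebotarev's theorem.

Given $\kappa>0$, write $N=N'N''$, where $N'$ is the part of $N$ composed of
primes larger than $N^\kappa$.

\begin{lem}\label{levels} For every $\gamma>0$ there is $\kappa>0$ with the
following property. For each large $\ell_0$ there is $\ell_1$ such that all $N$
outside a set of upper density at most $\gamma$ satisfy:

{\rm (a)} $N'$ is squarefree and $N''\le N^{1/5}$;

{\rm (b)} some split prime $q|N'$ is $\equiv1$ modulo a prime
$\ell\in[\ell_0,\ell_1]$;

{\rm (c)} $N''$ is exactly divisible by at least $\sqrt{\log\log N}$ primes of
$\pcal_\ell$.\end{lem}

\begin{proof} Since $\sum_{N\le x}\log N''\ll\kappa x\log x$, condition (a)
fails on a set of upper density $O(\kappa)$. The reciprocals of the split primes
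in $(x^\kappa,x^{1/2}]$ have sum $\frac12\log(1/2\kappa)+o(1)$. By Tur\'an's
variance estimate, all but $O(x/\log(1/\kappa))$ of the $N\le x$ have such a
prime factor. Now fix $\kappa$ small. The primes $q$ for which $q-1$ has no
prime factor in $[\ell_0,\ell_1]$ have density tending to zero as
$\ell_1\to\infty$. This gives (b). Condition (c) holds for almost all $N$ and
each of the finitely many $\ell$, because $N'$ has at most $1/\kappa$ prime
factors.\end{proof}

\subsection{Proof of the Second Theorem}

Fix $\gamma$, the corresponding $\kappa$, a large $\ell_0$, and a function
$\Phi$ as in (\ref{Phi}). Let $N\to\infty$ through the integers of Lemma
\ref{levels}; eventually $\ell|J$. Implied constants may depend on $\kappa$ and
$\Phi$, but not on $\ell_0$. Let $P(N)$ be the order of $A$ mod $N$. If $J=0$ we
assume in addition that $P(N)=N^{1-o(1)}$. Under GRH this holds along a set of
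density one \cite{Ku}, and this is our only use of GRH.

\medskip\noindent{\it Step 1: sampling.} Factor $\hcal_N=\hcal'\otimes\hcal''$
according to $N=N'N''$, and likewise $e=e'\otimes e''$, $T=T'\otimes T''$ and
$U_N=U'\otimes U''$. Put $G=\prod_{p|N'}\wh C_p$ and
$G_J=\{\eta\in G:\eta^J=1\}$.

A pair $(\Pi,e)$ with the given weights can be drawn as follows. Choose $e$
uniformly. Choose a joint eigenspace in $\hcal''$ of the $J$-th powers of the
Hecke operators, with probability the squared norm of the projection of $e''$,
and replace $e''$ by its normalized projection. Draw $\la$ from the spectral
measure $\nu$ of $e''$ for $U''$. Finally, draw $\chi\in G$ with probability
$\|\Pi_\chi e'\|^2$. Call the resulting law $\mathbf Q$.

Let $\mathbf P$ be the law in which $\chi$ is instead uniform and independent of
everything else. By Lemma \ref{moments}(a), $d\mathbf Q/d\mathbf P$ is bounded
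in $L^2(\mathbf P)$. So for every event,
\begin{equation}\label{QP}\mathbf Q\ll\mathbf P^{1/2}\,.\end{equation}
Expectations below refer to $\mathbf P$.

Put $\beta(\la)=\sum_{\eta\in G_J}\nu(\la/\eta(\al))$. For $\eta\in G_J$, let
$f_\eta$ be $\beta(\la)^{-1/2}$ times the projection of $e''$ onto the
eigenvalue $\la/\eta(\al)$ of $U''$. For other $\eta$ put $f_\eta=0$. Then
$\sum\|f_\eta\|^2=1$, and $\Pi e$ is proportional to
$$s=\sqrt{N'}\sum_\eta\Pi_{\chi\eta}e'\otimes f_\eta\,.$$

Given $e''$ and $e'$, the projection $\Pi$ is determined by the class of
$(\chi,\la)$ under the moves $(\chi,\la)\mapsto(\chi\eta,\la/\eta(\al))$,
$\eta\in G_J$. A class has $\mathbf Q$-probability $\beta\|s\|^2/N'$, and the
sum of $\beta$ over all classes is $|G|=(1+o(1))N'$. Hence
\begin{equation}\label{small}\mathbf Q(\|s\|^2\le2t)\le3t\qquad(t>0)\,.
\end{equation}

\medskip\noindent{\it Step 2: the weights.} Only $N^{o(1)}$ of the $f_\eta$ are
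nonzero. If $J>0$, this is because $|G_J|\le J^{1/\kappa}$. If $J=0$, note that
the $2P(N'')$-th power of $U''$ is a scalar. So $f_\eta\ne0$ implies
$\eta(\al)^{2P(N'')}=1$. There are at most $2|G|P(N'')/P(N)$ such $\eta$. This
is $N^{o(1)}$, since $P(N'')\le2^{\omega(N)}N''$, where $\omega(N)$ is the
number of prime factors of $N$.

Write $\eta=(\xi,\zeta)$, where $\xi\in\wh C_q$ is the component at the prime
$q$ of Lemma \ref{levels}. Put $w_\xi=\sum_\zeta\|f_{\xi,\zeta}\|^2$, so that
$\sum w_\xi=1$. We claim that
\begin{equation}\label{flat}\E\sum_\xi w_\xi^2\le1/\ell_0+o(1)\,.\end{equation}

The measure $\nu$ is the multiplicative convolution of the independent spectral
measures of the tensor factors of $e''$. Let $p\in\pcal_\ell$ divide $N''$
exactly once. A character of $C_p$ of order $\ell$ takes $\al$ to a primitive
$\ell$-th root of unity, and has trivial $J$-th power. So the spectral measure
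at $p$ dominates a measure, invariant under the $\ell$-th roots of unity, whose
expected mass is
$$\E\sum_{\chi\in\wh C_p}\ \min_{\eta^\ell=1}\|\Pi_{\chi\eta}e_p\|^2\,.$$
By Theorem \ref{katz}, as $p\to\infty$ this tends to the mean of the minimum of
$\ell$ independent squared semicircular variables, which is positive. A
convolution is invariant as soon as one factor is. By Lemma \ref{levels}(c), we
conclude that $\nu=\nu_0+\nu_1$ with $\nu_0,\nu_1\ge0$, where $\nu_0$ is
invariant and $\nu_1$ has expected mass $o(1)$.

Split $w_\xi$ accordingly. The part coming from $\nu_0$ is invariant under the
$\ell$ characters of $C_q$ of order dividing $\ell$, so it is at most $1/\ell$.
The parts coming from $\nu_1$ add up to
$\beta(\la)^{-1}\sum_{\eta\in G_J}\nu_1(\la/\eta(\al))$. The $\nu$-average of
this quantity over $\la$ is the mass of $\nu_1$. Thus
$\E\max w_\xi\le1/\ell+o(1)$, which proves (\ref{flat}).

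\medskip\noindent{\it Step 3: the conditional Szeg\"o kernel.} Write
$\chi=(\chi_q,\chi_\circ)$ and $e'=e_q\otimes e_\circ$. Put
$$h_\xi=\sqrt{N'/q}\sum_\zeta\Pi_{\chi_\circ\zeta}e_\circ\otimes
f_{\xi,\zeta}\,,\qquad D_\xi=\Pi_{\chi_q\xi}\otimes h_\xi h_\xi^*\,.$$
Then $s=\sqrt q\sum_\xi\Pi_{\chi_q\xi}e_q\otimes h_\xi$. By Lemma
\ref{moments}(a) and Minkowski's inequality,
$\E\|h_\xi\|^4\ll\E w_\xi^2$. We claim that there is $c=c(\kappa)>0$ such that,
given $e''$ and $\la$, for any set $S$ of characters $\xi$,
\begin{equation}\label{cond}
\E\Delta\Big(\sum_{\xi\in S}D_\xi\Big)\ll\sum_{\xi\in S}w_\xi^2+N^{-c}\,.
\end{equation}

Put $m^\xi_{\zeta\zeta'}(n)=\langle T''(n)f_{\xi,\zeta},f_{\xi,\zeta'}\rangle$.
Parseval's identity gives
\begin{equation}\label{pars}
\sum_{n\bmod N''}\ \sum_{\zeta,\zeta'}|m^\xi_{\zeta\zeta'}(n)|^2=N''w_\xi^2\,.
\end{equation}
The trace of $\sum_SD_\xi$ against $T(n)$ equals
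\begin{equation}\label{trace}
\sum_{\xi\in S}\Tr\big(\Pi_{\chi_q\xi}T_q(n)\big)\cdot\frac{N'}q
\langle B_\xi e_\circ,e_\circ\rangle\,,\quad
B_\xi=\sum_{\zeta,\zeta'}m^\xi_{\zeta\zeta'}(n)\,
\Pi_{\chi_\circ\zeta'}T_\circ(n)\Pi_{\chi_\circ\zeta}\,,\end{equation}
where $T_\circ$ is the tensor product of the $T_p$ with $p|N'$, $p\ne q$.

Suppose first that no prime factor of $N'$ divides $n$. Average over $\chi_q$ by
Lemma \ref{moments}(b), and then over $e_\circ$ by Lemma \ref{moments}(a). The
mean square of (\ref{trace}) is at most
$\frac2q\sum_\xi\sum_I\E\|\Tr_IB_\xi\|^2$. In $\Tr_IB_\xi$, only terms with
$\zeta_p=\zeta'_p$ for all $p\in I$ survive. Terms with different pairs
$(\zeta_p,\zeta_p')$ at some $p\notin I$ are orthogonal. Apply the first bound
of Lemma \ref{moments}(b) at each $p\in I$ and the second at each $p\notin I$.
We find that the mean square is
$$\ll\frac1{N'}\sum_{\xi\in S}\sum_{\zeta,\zeta'}
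|m^\xi_{\zeta\zeta'}(n)|^2\,.$$
The weights $e^{-|n|^2/N}$ in one class mod $N''$ have sum $O(N/N''^2)$. By
(\ref{pars}), these $n$ contribute $O(\sum_Sw_\xi^2)$ to (\ref{cond}).

Now suppose that the primes of $N'$ dividing $n$ have product $g>1$, so that
$g>N^\kappa$. By Step 2, (\ref{trace}) is a sum of $N^{o(1)}$ terms. Each is a
number $m^\xi_{\zeta\zeta'}(n)$ times independent factors indexed by $p|N'$. By
Lemma \ref{moments}, the factor at $p$ has mean square $O(1/p)$ if $p\nmid g$,
and $O(1)$ otherwise. The weights of the multiples of $g$ in one class mod $N''$
have sum $O(1+N/(gN'')^2)$. So these $n$ contribute at most
$$N^{o(1)}\,\frac g{N'}\,N''\Big(1+\frac N{(gN'')^2}\Big)
=N^{o(1)}\Big(\frac{gN''^2}N+\frac1g\Big)\,.$$
For $g\le\sqrt N\log N$ this is $O(N^{-c})$, since $N''\le N^{1/5}$. For larger
$g$, the weights $e^{-|n|^2/N}$ with $n\ne0$ are negligible. This proves
(\ref{cond}).

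Put $D=\sum D_\xi$ and
$$\Theta=\Delta(D)+\sum_\xi\Delta(D_\xi)+\sum_\xi\|h_\xi\|^4\,.$$
Applying (\ref{cond}) to the whole support of $w$ and to each of its
$N^{o(1)}$ points, and using (\ref{flat}), we obtain
\begin{equation}\label{Theta}\E\Theta\ll1/\ell_0+o(1)\,.\end{equation}

\medskip\noindent{\it Step 4: conclusion.} With probability $1-o(1)$, no
$\chi_q\xi$ with $w_\xi\ne0$ equals $\chi_2$. We assume this, and we condition
on everything except $e_q$. At a cost $O(1/q)$ in probability, we give $e_q$ the
law used in Lemma \ref{clt}. Up to a common phase, which does not affect
$\mu_s$,
$$s=\sum_\xi c_{\chi_q\xi}\ \phi_{\chi_q\xi}\otimes h_\xi\,.$$
Put $\tau=\Tr D=\sum\|h_\xi\|^2$. By Theorem \ref{katz}, conditionally,
\begin{equation}\label{norm}
\E\big(\|s\|^2-\tau\big)^2\ll\Theta+q^{-1/2}\tau^2\,.\end{equation}

We finish with the two-sample argument of Diaconis and Freedman \cite{DF}.
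Suppose $\tau>0$. With $a_j$, $u_j$ and $V$ as in (\ref{Phi}), let
$$Y_\xi(z)=\tau^{-1/2}\sum_ja_jF_{\phi_{\chi_q\xi}\otimes h_\xi,\,z}(u_j)\,.$$
Each of the quantities
$$\int\Big(\sum|Y_\xi|^2-V\Big)^2dz\,,\qquad\int\sum|Y_\xi|^4dz\,,\qquad
\iint\Big|\sum Y_\xi(z)\overline{Y_\xi(z')}\Big|^2dz\,dz'$$
is $O(\Theta/\tau^2)$. For the first two, apply Lemma \ref{fourier} to $D$ and
to the $D_\xi$. For the third, use (\ref{orth}).

Let $I=\int\Phi\,d\mu_{s/\sqrt\tau}$. Apply Lemma \ref{clt} with
$W_\xi=e^{i\theta}Y_\xi(z)$, and then with
$W_\xi=e^{i\theta}Y_\xi(z)-e^{i\theta'}Y_\xi(z')$, and integrate over the base
points and angles. The conditional means of $I$ and $|I|^2$ are $e^{-V/4}$ and
$e^{-V/2}$, up to $O(\sqrt\Theta/\tau)+o(1)$. Hence, conditionally,
\begin{equation}\label{var}
\E|I-e^{-V/4}|^2\ll\sqrt\Theta/\tau+o(1)\,.\end{equation}

Fix $\ep,t>0$, and recall that $\E\tau^2\ll1$. By (\ref{QP}), (\ref{small}),
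(\ref{Theta}) and (\ref{norm}),
$$\mathbf Q(\tau\le t)\le3t+O_t(\ell_0^{-1/2})+o(1)\,.$$
On the event $\tau>t$, replacing $s/\sqrt\tau$ by $s/\|s\|$ changes $I$ by
$O\big(|\|s\|^2-\tau|/t\big)$. So (\ref{Theta})--(\ref{var}), Markov's
inequality and (\ref{QP}) give
$$\mathbf Q\Big(\Big|\int\Phi\,d\mu_{s/\|s\|}-\int\Phi\,d\mu_\infty\Big|>\ep
\Big)\le3t+O_{t,\ep}(\ell_0^{-1/4})+o(1)\,.$$
Choose $t$ small and then $\ell_0$ large. We conclude that the $N$ for which
this probability exceeds $\ep$ have upper density at most $\gamma$. Since
$\gamma$ is arbitrary, they have density zero. A diagonal argument over
countably many $\Phi$ and $\ep$ completes the proof. \qed

\end{document}
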